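\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{ques}[lem]{Question}
\newtheorem{fact}[lem]{Fact}
\newtheorem{defi}[lem]{Definition}
\newtheorem{claim}{Claim}[section]

\begin{document}

\title{A short proof for the chromatic profiles of odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A question of Erd\H{o}s and Simonovits asks which minimum degree forces an $F$-free graph to be $r$-colorable. Yan, Peng and Yuan answered it for long odd cycles: if $r\ge 3$, $k\ge 3r+4$ and $n\ge 108(r+1)^rk$, then every $n$-vertex $C_{2k+1}$-free graph with minimum degree at least $\frac{n}{2r+2}$ is $r$-colorable, apart from one explicit graph. We give a short, self-contained proof, which needs only $r\ge 2$, $k\ge 2r+2$ and $n\ge 14(r+1)^3k$. The point is that in such a graph two vertices with many common neighbors are not joined by any path of odd length, however long. It follows that every non-bipartite block has at most $r+1$ vertices. The proof uses neither strong cores nor induction on $r$.
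\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $\delta(G)$, $\chi(G)$ and $\omega(G)$ for the minimum degree, chromatic number and clique number of $G$. A graph is \emph{$F$-free} if it has no subgraph isomorphic to $F$, and \emph{$r$-partite} if its chromatic number is at most $r$.

By a theorem of Andr\'asfai, Erd\H{o}s and S\'os \cite{AES}, minimum degree above $\frac{3r-4}{3r-1}n$ forces an $n$-vertex $K_{r+1}$-free graph to be $r$-partite. The same problem can be posed for any forbidden graph and any number of colors.

\begin{ques}[Erd\H{o}s and Simonovits \cite{ES}]
Given $F$ and $r$, how large must the minimum degree of an $n$-vertex $F$-free graph be to make it $r$-partite?
\end{ques}

\begin{defi}
The chromatic profile $\delta_\chi(F,r)$ is the infimum of those $\alpha$ for which, when $n$ is large, all $n$-vertex $F$-free graphs with minimum degree at least $\alpha n$ are $r$-partite.
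\end{defi}

The profile of the triangle is $\frac25$ for $r=2$ \cite{AES}, $\frac{10}{29}$ for $r=3$ \cite{Hag,Jin}, and $\frac13$ for $r\ge4$ \cite{BT}. For longer odd cycles, H\"aggkvist \cite{Hag} and Yuan and Peng \cite{YP1} obtained $\delta_\chi(C_{2k+1},2)=\max\{\frac{2}{2k+3},\frac16\}$. The case $r=2$ has since been settled for families of odd cycles by Yuan and Peng \cite{YP2}, and for all $3$-chromatic graphs by Ning, Wang and Xue \cite{NWX}. For more colors, Thomassen \cite{Tho} proved that $\delta_\chi(C_{2k+1},r)$ tends to $0$ as $r\to\infty$ when $k\ge2$. Exact values were found by Yan, Peng and Yuan \cite{YPY}.

To describe their extremal graph, let $B$ be a graph on $r+1$ vertices and suppose that $d=\frac{n}{2r+2}$ is an integer. Let $B^*$ be the $n$-vertex graph consisting of $B$ and $r+1$ pairwise disjoint copies of $K_{d,d}$, each sharing exactly one vertex with $B$. As in \cite{YPY}, we write $G_{r+1}$ for $K_{r+1}^*$ and $BC_{2p+1}(n)$ for $C_{2p+1}^*$. The graph $G_3$ is due to H\"aggkvist \cite{Hag}.

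\begin{thm}[Yan, Peng and Yuan {\cite[Theorem 2.1]{YPY}}]\label{old}
Suppose that $r\ge3$, $k\ge 3r+4$ and $n\ge108(r+1)^rk$. Then every $n$-vertex $C_{2k+1}$-free graph with minimum degree at least $\frac{n}{2r+2}$, other than $G_{r+1}$, is $r$-partite.
\end{thm}

\section{Main results and essence of the proof}

We give a short proof of Theorem \ref{old}, in the following stronger form.

\begin{thm}\label{main}
Suppose that $r\ge2$, $k\ge 2r+2$ and $n\ge14(r+1)^3k$. Then every $n$-vertex $C_{2k+1}$-free graph with minimum degree at least $\frac{n}{2r+2}$, other than $G_{r+1}$, is $r$-partite.
\end{thm}

This contains Theorem \ref{old}, because $3r+4\ge 2r+2$ and $108(r+1)^r\ge14(r+1)^3$ for $r\ge3$. The graph $G_{r+1}$ has minimum degree $\frac{n}{2r+2}$ and is not $r$-partite, and all its odd cycles lie in its copy of $K_{r+1}$. So we get the profile.

\begin{cor}\label{profile}
If $r\ge2$ and $k\ge2r+2$, then $\delta_\chi(C_{2k+1},r)=\frac1{2r+2}$.
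\end{cor}

One further count gives the second theorem of \cite{YPY} as well.

\begin{thm}\label{main2}
Suppose that $p\ge1$, $k\ge4p+1$ and $n>24p(2p+1)(8p+5)k$. Let $G$ be an $n$-vertex graph with no $C_{2k+1}$, no odd cycle shorter than $2p+1$, and $\delta(G)\ge\frac{n}{4p+2}$. Then $G$ is bipartite unless $G=BC_{2p+1}(n)$.
\end{thm}

In \cite[Theorem 2.5]{YPY} this is proved for $n\ge108(2p+1)^{2p}k$. Our bound is smaller: it is $936k$ against $972k$ for $p=1$, and it is below $48(2p+1)^3k$ for all $p$.

The proofs rest on one definition. The \emph{length} of a path is its number of edges, and a path is \emph{odd} if its length is odd. (In \cite{YPY} the parity of a path refers to its number of vertices.)

\begin{defi}
Two distinct vertices are \emph{close} if they have at least $3k-2$ common neighbors. A \emph{bad path} is an odd path whose two ends are close.
\end{defi}

It is known that a dense $C_{2k+1}$-free graph has no \emph{short} odd path whose ends have many common neighbors; see Ebsen and Schacht \cite[Lemma 3.1]{EbS} and \cite[Lemma 3.1]{YPY}. Much of the work in \cite{YPY} goes into keeping paths short. There one finds a short odd cycle, passes to a maximum strong $2k$-core (a subgraph in which any two vertices are joined by short paths of both parities), and studies three layers of neighborhoods around it. If the core has at most $r$ vertices, one shows that they are cut vertices and applies induction on $r$, with Theorem \ref{main2} as the base case.

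Our observation is that the word `short' can be dropped, because a long bad path can always be shortened (Lemma \ref{shorten}). Once lengths no longer matter, the ordinary blocks of $G$ take the place of the core. The resulting bound holds for all non-bipartite blocks at once, so no induction is needed.

The other ingredients are borrowed, and we prove them in full. Fact \ref{pigeon} and Lemma \ref{lengthen} are the arguments of \cite[Lemmas 3.1 and 3.2]{YPY}. The idea of assigning two disjoint neighborhoods to each vertex, used in Lemma \ref{structure}, appears in \cite{YP2,YPY}. Shortcuts through common neighbors are a standard way to bound a shortest odd cycle, as in \cite[Lemma 3.5]{YPY}. Finally, Lemma \ref{structure} has a precursor, which we do not use, in a theorem of H\"aggkvist \cite{Hag} (see \cite[Theorem 6]{CJK}): a $C_{2k+1}$-free graph with $n>\binom{k+2}{2}(2k+3)(3k+2)$ vertices and minimum degree above $\frac{2n}{2k+3}$ has no odd cycle longer than $\frac{k+1}{2}$.

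We write $N(v)$ for the neighborhood of $v$ in $G$. A \emph{block} is a maximal connected subgraph with no cut vertex of its own. We use only two textbook results: Menger's theorem, and the fact that a graph is $r$-partite if all its blocks are.

\section{Proofs of Theorems \ref{main} and \ref{main2}}

Throughout this section,
\begin{equation}\label{setting}
r\ge2,\qquad k\ge2r+1,\qquad n\ge14(r+1)^3k,\qquad d=\frac{n}{2r+2},
\end{equation}
and $G$ is an $n$-vertex $C_{2k+1}$-free graph with $\delta(G)\ge d$. Note that $d\ge7(r+1)^2k$.

\begin{fact}\label{pigeon}
Among any $2r+3$ vertices, two are close.
\end{fact}

\begin{proof}[Proof of Fact \ref{pigeon}]
Otherwise the union of their neighborhoods has size at least
\[
(2r+3)d-\binom{2r+3}{2}(3k-3)=n+d-3(2r+3)(r+1)(k-1).
\]
This exceeds $n$, since $3(2r+3)\le7(r+1)$.
\end{proof}

\begin{lem}\label{lengthen}
Every bad path has length at least $2k+1$.
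\end{lem}

\begin{proof}[Proof of Lemma \ref{lengthen}]
Suppose not, and let $P$ be a longest bad path of length at most $2k-1$. If $P$ has length $2k-1$, then it has only $2k-2$ inner vertices, so its ends have a common neighbor outside $P$. This gives a $C_{2k+1}$. Hence $P$ has length at most $2k-3$, and its ends have at least $(3k-2)-(2k-4)\ge2r+3$ common neighbors outside $P$. By Fact \ref{pigeon} two of these, $u$ and $v$, are close. The bad path $uPv$ contradicts the choice of $P$.
\end{proof}

\begin{lem}\label{shorten}
If there is a bad path, then there is one of length at most $4r+3$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{shorten}]
Let $v_0v_1\cdots v_\ell$ be a shortest bad path, and suppose that $\ell\ge4r+5$. By Fact \ref{pigeon}, two of the $2r+3$ vertices
\[
v_0,v_1,\quad v_4,v_5,\quad \dots,\quad v_{4r},v_{4r+1},\quad v_{4r+4}
\]
are close, say $v_i$ and $v_j$ with $i<j$. The difference $j-i$ is even, as otherwise $v_i\cdots v_j$ is a shorter bad path. No two listed indices differ by $2$, so $j-i\ge4$. Thus $\ell'=\ell-(j-i)+2$ is odd and less than $\ell$.

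Let $w$ be a common neighbor of $v_i$ and $v_j$. The walk $v_0\cdots v_i\,w\,v_j\cdots v_\ell$ has length $\ell'$ and close ends, so it cannot be a path. Hence $w=v_h$ with $h>j$ or $h<i$. Consider the two paths
\begin{align*}
v_0\cdots v_i\,v_h\cdots v_\ell\quad&\text{and}\quad v_j\cdots v_h\,v_i &&\text{if } h>j,\\
v_0\cdots v_h\,v_j\cdots v_\ell\quad&\text{and}\quad v_j\,v_h\cdots v_i &&\text{if } h<i.
\end{align*}
Both have close ends, and their lengths add up to $\ell'$. So one of them is odd, and it is a bad path of length less than $\ell$, a contradiction.
\end{proof}

The two lemmas together give the statement we are after.

\begin{cor}\label{nobad}
If $k\ge2r+2$, then $G$ has no bad path.
\end{cor}

\begin{lem}\label{structure}
Suppose that $G$ has no bad path, and let $B$ be a non-bipartite block of $G$. Then $|V(B)|\le r+1$, and if equality holds, then $G=B^*$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{structure}]
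The block $B$ is $2$-connected and contains an odd cycle $C$. By Menger's theorem, any two vertices of $B$ are linked to $C$ by two disjoint, possibly trivial, paths, and one of the two arcs of $C$ completes these to an odd path. So no two vertices of $B$ are close, and $|V(B)|\le2r+2$ by Fact \ref{pigeon}.

Delete the edges of $B$ from $G$, and for $x\in V(B)$ let $D_x$ be the component containing $x$. These components are distinct, because $B$ is a block. Two vertices from different ones have all their common neighbors in $B$, so they are not close, as $2r+2<3k-2$. Adjacent vertices are not close either, since an edge is an odd path. Taking a largest clique from each $D_x$, we get from Fact \ref{pigeon} that
\begin{equation}\label{cliques}
\sum_{x\in V(B)}\omega(D_x)\le2r+2.
\end{equation}
Since $d>2r+2$, every vertex has a neighbor outside $B$. So $D_x$ contains a path $xu_xv_x$ with $u_x,v_x\notin V(B)$. In particular $\omega(D_x)\ge2$, and (\ref{cliques}) gives $|V(B)|\le r+1$.

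If $|V(B)|=r+1$, then every $D_x$ is triangle-free by (\ref{cliques}). So $N(u_x)$ and $N(v_x)$ are disjoint independent sets of $D_x$. In total we have $2r+2$ disjoint sets of size at least $d=\frac n{2r+2}$. They therefore partition $V(G)$, and each has size exactly $d$. Thus $D_x$ is bipartite with two classes of size $d$. Each of its vertices other than $x$ has degree at least $d$ in $D_x$, and so is adjacent to the whole opposite class. Hence $D_x=K_{d,d}$ and $G=B^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $G$ is not $r$-partite, then neither is some block $B$. By Corollary \ref{nobad} and Lemma \ref{structure}, $B$ has at most $r+1$ vertices. So $B=K_{r+1}$, and the equality case of Lemma \ref{structure} gives $G=G_{r+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $r=2p$. Then $k\ge2r+1$ and
\begin{equation}\label{larger}
n>12r(r+1)(4r+5)k,
\end{equation}
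so (\ref{setting}) holds. The only extra work is for the value $k=2r+1$.

\begin{claim}\label{boundary}
$G$ has no bad path.
\end{claim}

\begin{proof}[Proof of Claim \ref{boundary}]
Otherwise, by Lemmas \ref{lengthen} and \ref{shorten}, we have $k=2r+1$ and a shortest bad path has length $4r+3$. It has $2k<3k-2$ inner vertices, so a common neighbor of its ends closes it into a cycle $C$ of length $4r+5$. Let $\mathcal Q$ be the set of the $(4r+5)(2r+1)$ pairs of vertices of $C$ whose distance along $C$ is not $2$. Each pair in $\mathcal Q$ is joined by an odd arc of length at most $4r+1$, so it is not close.

Any $j$ vertices of $C$ contain at least $j-2$ pairs from $\mathcal Q$. This is trivial for $j\le2$. For $j=3$ it holds because no three vertices of $C$ are pairwise at distance $2$, and for $j\ge4$ because $\binom j2-j\ge j-2$. Applying this to each set $N(w)\cap V(C)$, we get
\[
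d=(4r+5)d-2n\le\sum_{w\in V(G)}\bigl(|N(w)\cap V(C)|-2\bigr)\le|\mathcal Q|(3k-3)=6r(4r+5)k,
\]
contrary to (\ref{larger}).
\end{proof}

If $G$ is not bipartite, then some block $B$ contains an odd cycle. This cycle has length at least $2p+1$, while $|V(B)|\le2p+1$ by Lemma \ref{structure}. So the cycle has length $2p+1$ and spans $B$. A chord would create a shorter odd cycle, so $B=C_{2p+1}$, and Lemma \ref{structure} gives $G=BC_{2p+1}(n)$.
\end{proof}

\section{Remarks}

The proof of Claim \ref{boundary} uses neither the parity of $r$ nor the absence of short odd cycles. Hence Theorem \ref{main} also holds for $k=2r+1$ when $n$ satisfies (\ref{larger}), and Corollary \ref{profile} holds for all $r\ge2$ and $k\ge2r+1$. Yan, Peng and Yuan \cite[Section 4]{YPY} asked for improvements of this kind in the conditions on $k$ and $n$.

The bound on blocks does not extend to smaller $k$. For $k\le2r$, the balanced blow-up of $C_{2k+3}$ is $C_{2k+1}$-free, has minimum degree $\frac{2n}{2k+3}>\frac n{2r+2}$, and is itself a non-bipartite block. This graph is $3$-colorable, however, so it does not rule out Theorem \ref{main} for $r\ge3$ and $k\le 2r$. We do not settle that range here.

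\begin{thebibliography}{99}

\bibitem{AES} B. Andr\'asfai, P. Erd\H{o}s and V. T. S\'os, On the connection between chromatic number, maximal clique and minimal degree of a graph, \emph{Discrete Math.} 8 (1974), 205--218.

\bibitem{BT} S. Brandt and S. Thomass\'e, Dense triangle-free graphs are four-colorable: a solution to the Erd\H{o}s--Simonovits problem, manuscript.

\bibitem{CJK} S. Cambie, R. de Joannis de Verclos and R. J. Kang, Regular Tur\'an numbers and some Gan--Loh--Sudakov-type problems, arXiv:1911.08452.

\bibitem{EbS} O. Ebsen and M. Schacht, Homomorphism thresholds for odd cycles, \emph{Combinatorica} 40 (2020), 39--62; arXiv:1712.07026.

\bibitem{ES} P. Erd\H{o}s and M. Simonovits, On a valence problem in extremal graph theory, \emph{Discrete Math.} 5 (1973), 323--334.

\bibitem{Hag} R. H\"aggkvist, Odd cycles of specified length in non-bipartite graphs, in: \emph{Graph Theory (Cambridge, 1981)}, North-Holland Math. Stud. 62, 1982, 89--99.

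\bibitem{Jin} G. Jin, Triangle-free four-chromatic graphs, \emph{Discrete Math.} 145 (1995), 151--170.

\bibitem{NWX} B. Ning, J. Wang and Y. Xue, On the chromatic profile for tripartite graphs and beyond, arXiv:2604.09394.

\bibitem{Tho} C. Thomassen, On the chromatic number of pentagon-free graphs of large minimum degree, \emph{Combinatorica} 27 (2007), 241--243.

\bibitem{YPY} Z. Yan, Y. Peng and X. Yuan, Chromatic profiles of odd cycles, arXiv:2409.03407.

\bibitem{YP1} X. Yuan and Y. Peng, Minimum degree stability of $C_{2k+1}$-free graphs, \emph{J. Graph Theory} 106 (2024), 307--321.

\bibitem{YP2} X. Yuan and Y. Peng, Tight bound on the minimum degree to guarantee graphs forbidding some odd cycles to be bipartite, \emph{European J. Combin.} 127 (2025), 104143.

\end{thebibliography}

\end{document}
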